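\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Enumeration of hereditary graph classes with bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every hereditary block-stable class of chordal graphs with bounded clique number is subcritical, so that it has asymptotically $g\cdot n^{-5/2}\gamma^n n!$ labelled members with $n$ vertices.
More generally, this holds for a block-stable class of bounded tree-width if it is hereditary without long induced cycles, or closed under edge contractions, or closed under topological minors.
We also show that heredity alone does not suffice: the counting exponents of hereditary block-stable classes of bounded tree-width fill the whole interval $[5/2,\infty)$, while tree-width $k$ forces the exponent to be at most $2k+3$.
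The proofs rely on differential inequalities for generating functions and on a multiscale construction.
\end{abstract}

\section{Introduction}

A class of graphs is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under all subgraphs.
A graph is \emph{chordal} if its only induced cycles are triangles, and it has \emph{tree-width} at most $k$ if it is a subgraph of a chordal graph without $K_{k+2}$.
There are at most $(k2^kn)^n$ labelled graphs with $n$ vertices and tree-width at most $k$ \cite{BNS18}; for exact counting see \cite{Z26}.

An estimate $g\cdot n^{-5/2}\gamma^n n!$ is known for several hereditary classes of bounded tree-width.
It was obtained for series-parallel and outerplanar graphs in \cite{BGKN07}, for chordal planar graphs by Castellv\'i, Noy and Requil\'e \cite{CNR22}, and for all chordal graphs of tree-width at most $k$ in \cite{CDNR23}.
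For planar graphs, whose tree-width is unbounded, the exponent is $7/2$ \cite{GN09}.
Each of these results comes from a system of equations specific to the class.
Here we ask which closure properties force the exponent $5/2$, and which exponents are possible otherwise.
There are uncountably many classes to consider, and in general no equations are available.

We first fix some notation.
A class $\G$ is \emph{block-stable} if it contains $K_1$ and $K_2$, and its members are exactly the graphs all of whose blocks are in $\G$.
We write $g_n$, $c_n$ and $b_n$ for the numbers of graphs, connected graphs and blocks ($K_2$ or 2-connected) of $\G$ on $n$ labelled vertices.
The exponential generating functions are $G(x)$, $C(x)$ and $B(x)$.
The first two have radius of convergence $\rho=1/\gamma$, and the third has radius $\rho_b$.
Following \cite{DFKKR11}, $\G$ is \emph{subcritical} if
\[
	\tau:=\rho C'(\rho)<\rho_b .
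\]

We begin with three sufficient conditions.

\begin{theorem}\label{th:sub}
Let $\G$ be a block-stable class of bounded tree-width with one of the following properties:
\begin{enumerate}
\item[(a)] $\G$ is hereditary and the induced cycles of its members have bounded length;
\item[(b)] $\G$ is closed under edge contractions;
\item[(c)] $\G$ is closed under topological minors.
\end{enumerate}
Then $\G$ is subcritical, and there are constants $g,c>0$ such that, as $n\to\infty$,
\[
	g_n\sim g\cdot n^{-5/2}\gamma^n n!,\qquad c_n\sim c\cdot n^{-5/2}\gamma^n n!.
\]
\end{theorem}

\noindent
By \cite{PSW16}, the random connected graph from any such class has the continuum random tree as its scaling limit.

Case (a) contains every hereditary block-stable class of chordal graphs that omits a complete graph.
Besides chordal planar graphs, examples are the chordal graphs of thickness at most $p$, those with a $p$-page book embedding, and those that can be drawn with at most $p$ crossings per edge.
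By \cite{W19}, in case (a) it is enough to exclude some $K_{s,s}$ as a subgraph instead of bounding the tree-width.

Case (b) contains every block-stable class that is closed under induced minors and omits both a complete graph and a planar graph.
Indeed, such a class excludes a complete minor, and then it has bounded tree-width by \cite{HKPST12}.
Thus \emph{among the block-stable classes of planar graphs closed under induced minors, the class of all planar graphs is the only one that is not subcritical}.
This accounts for the contrast with chordal planar graphs observed in \cite{CNR22}.
The special case of minor-closed classes is one direction of a conjecture of Noy \cite{N14}, whose other direction was disproved by Georgakopoulos and Wagner \cite{GW17}.

In view of Theorem~\ref{th:sub}, one may expect every hereditary block-stable class of bounded tree-width to be subcritical.
Our second theorem shows that this is far from true.
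Define the \emph{exponent} of $\G$ as
\[
	\alpha(\G)=\sup\Big\{a:\ \sum_{n\ge1} n^{a-1}\frac{g_n\rho^n}{n!}<\infty\Big\}.
\]
It equals $\alpha$ whenever $g_n=n^{-\alpha+o(1)}\gamma^nn!$, and it remains meaningful when the subexponential factor oscillates.

\begin{theorem}\label{th:exp}
The set of exponents of hereditary block-stable classes of bounded tree-width is $[5/2,\infty)$. More precisely:
\begin{enumerate}
\item If $\G$ is hereditary, block-stable and of tree-width at most $k$, then $5/2\le\alpha(\G)\le 2k+3$.
\item For every $A$ there is a $k$ such that each $\alpha\in(5/2,A]$ is the exponent of a monotone block-stable class of tree-width at most $k$ that is not subcritical.
\end{enumerate}
\end{theorem}

\noindent
Unusual exponents are easily produced with weights, as for simply generated trees \cite{J12}, or by allowing a prescribed number of blocks of each size.
The difficulty in item 2 is that all subgraphs of the chosen blocks must be counted as well.

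Theorem~\ref{th:sub} follows from an inequality of the form $B'''\le K(B'')^p$.
The idea is adapted from the tree-graph inequalities for percolation \cite{AN84} and branched polymers \cite{BFG86,TH87}.
That the divergence of $B''$ implies subcriticality is well known, see \cite{GNR13,GW17}.
We use the following standard facts on the decomposition into blocks, where $C^\bullet(x)=xC'(x)$.

\begin{lemma}\label{lem:blocks}
Let $\G$ be block-stable with $\rho>0$.
\begin{enumerate}
\item We have $C^\bullet=x\exp(B'(C^\bullet))$, and $\tau$ is the largest $t\le\rho_b$ with $tB''(t)\le1$. In particular $\rho\le\tau\le1$.
\item If $\G$ is subcritical, then the estimates of Theorem~\ref{th:sub} hold.
\item Let $T$ be the random variable with $\E z^T=C^\bullet(\rho z)/\tau$. Then $\alpha(\G)=2+\sup\{p:\E T^p<\infty\}\ge5/2$.
\item If $\tau B''(\tau)<1$ and $p\ge1$, then $\E T^p<\infty$ if and only if $\sum_n n^{p+1}b_n\tau^n/n!<\infty$.
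\end{enumerate}
\end{lemma}

\noindent
For items 1 and 2 see \cite{J12,DFKKR11}.
The variable $T$ is the size of a Galton--Watson tree with offspring law $\E z^\xi=\exp(B'(\tau z)-B'(\tau))$, of mean $\tau B''(\tau)$.
Hence $\mathbb{P}(T=n)=n^{-1}\mathbb{P}(\xi_1+\dots+\xi_n=n-1)=O(n^{-3/2})$, and item 3 follows from $c_n\le g_n\le e\,c_n$ \cite{MSW05}.
In item 4, $T$ is a first passage time of a random walk with drift, so that $\E T^p$ is finite exactly when $\E\xi^p$ is \cite[Chapter 3]{G09}.

We also need a theorem of Bouchitt\'e and Todinca \cite{BT01}.
Here $N(U)$ is the set of vertices outside $U$ with a neighbour in $U$.

\begin{lemma}\label{lem:BT}
Let $X$ be a maximal clique of an edge-minimal chordal supergraph of $G$.
Then no component $Y$ of $G-X$ has $N(Y)=X$, and any two vertices of $X$ that are not adjacent in $G$ both lie in $N(Y)$ for some component $Y$ of $G-X$.
\end{lemma}

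Section~\ref{sec:gf} contains the decompositions and the resulting bounds on generating functions.
Theorem~\ref{th:sub} is proved in Section~\ref{sec:proof1}, and Theorem~\ref{th:exp} in Section~\ref{sec:proof2}.
Throughout, $|G|$ is the number of vertices of $G$, and $K$ denotes constants that may change from line to line.

\section{Decompositions and generating functions}\label{sec:gf}

\subsection{2-connected graphs}

Let $\G$ be as in Theorem~\ref{th:sub}, with tree-width at most $k$, where $k\ge2$.
In case (a), let $h\ge3$ bound the length of the induced cycles.
Constants in this subsection depend only on $k$ and $h$.

Let $G\in\G$ be 2-connected.
A component $Y$ of $G-S$ is \emph{full} if $N(Y)=S$.
A \emph{branch} of $G$ is a pair $(U,S)$ such that $|S|\le k$, the set $U$ is a non-empty union of full components of $G-S$, and some full component lies outside $U$.
Note that $|S|\ge2$.

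\begin{lemma}\label{lem:cut}
Let $p=2^{k+1}+3$.
Given three distinct vertices of $G$, there is a partition of $V(G)$ into a set $X$ with $|X|\le k+1$ and at most $p$ sets $U_i$, such that $N(U_i)\subseteq X$, each $(U_i,N(U_i))$ is a branch, and each $U_i$ contains at most one of the three vertices.
\end{lemma}

\begin{proof}
Take an edge-minimal chordal supergraph of $G$ without $K_{k+2}$.
Its maximal cliques are the bags of a tree-decomposition of $G$.
For each of the three vertices choose a bag containing it, and let $X$ be the median of these bags in the tree.
Then no component of $G-X$ contains two of the three vertices.
A component containing one of them forms a set $U_i$ by itself, and the other components are grouped according to their neighbourhoods.

Let $S=N(U_i)$.
By Lemma~\ref{lem:BT} there is a vertex $v\in X\setminus S$, and every $s\in S$ is adjacent either to $v$ or to a component of $G-X$ adjacent to $v$.
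So the component of $G-S$ containing $v$ is full, and it lies outside $U_i$.
\end{proof}

The next lemma completes a branch to a 2-connected member of $\G$ by adding boundedly many vertices.
It is the only place where (a), (b) and (c) are used.

\begin{lemma}\label{lem:shrink}
There is a constant $m$ such that for every branch $(U,S)$ of $G$ there is a 2-connected graph $H\in\G$ with $|H|\le|G|$, whose vertex set is a disjoint union $U\cup S\cup W$, and such that
\begin{equation}\label{eq:shrink}
	|W|\le m,\quad H[W]\text{ is connected},\quad N_H(W)=S,\quad H\text{ and }G\text{ have the same edges meeting }U.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be a full component outside $U$.
We first ignore the requirement of 2-connectivity.

\textit{Case (a).}
Let $W\subseteq D$ be a minimal connected set containing a neighbour of every vertex of $S$, and let $H=G[U\cup S\cup W]$.
Suppose that $|W|\ge2$.
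By minimality, every non-cut vertex $u$ of $G[W]$ is the only neighbour in $W$ of some $s_u\in S$, so there are at most $k$ such vertices.
Given two of them, $u$ and $v$, take a shortest path between them in $G[W]$ and extend it to $s_u$ and $s_v$.
Close it with the edge $s_us_v$ if this edge exists, and otherwise with a shortest path through $U$.
The resulting cycle is induced, so $u$ and $v$ are at distance less than $h$ in $G[W]$.
Now take a breadth-first search tree of $G[W]$ rooted at a non-cut vertex.
Its leaves are non-cut vertices, and therefore $|W|\le kh$.

\textit{Case (b).}
Contract $D$ to a single vertex, which forms $W$.
Contract each component of $G-S$ outside $U\cup D$ into one of its neighbours in $S$.

\textit{Case (c).}
Keep $G[U\cup S]$, a spanning tree of $D$, and one edge from each vertex of $S$ to $D$.
Deleting vertices of degree one in $D$ repeatedly leaves $G[U\cup S]$ together with a tree whose set of leaves is $S$.
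Suppress inner vertices of degree two in this tree as long as it has at least two inner vertices.
At most $k$ inner vertices remain, and they form $W$.

Among the graphs $H\in\G$ satisfying \eqref{eq:shrink}, choose one with $|W|$ minimum; then $|H|\le|G|$.
Let $v\in U\cup S$.
Every vertex of $U\setminus\{v\}$ has a path to $D$ in $G-v$, and hence a path to $S\setminus\{v\}$ in $H-v$.
As $W$ is connected and $N_H(W)=S$, the graph $H-v$ is connected.
Now let $v\in W$.
Since $H[U\cup S]$ is connected, any other component $Z$ of $H-v$ is contained in $W$ and has $v$ as its only neighbour.
Then $H-Z$ is in $\G$ by block-stability and satisfies \eqref{eq:shrink}, contrary to the choice of $H$.
\end{proof}

Let $B_N(x)=\sum_{n\le N}b_nx^n/n!$ for $N\ge2$.
Since $K_2\in\G$, we have $B_N''(x)\ge1$ for $x\ge0$.
Set $x_0=1/(ek2^k)$, so that $x_0\le\rho$.

\begin{lemma}\label{lem:ineq}
There is a constant $K$, independent of $N$, such that
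\begin{equation}\label{eq:ineq}
	B_N'''(x)\le K\,B_N''(x)^{p}\qquad\text{for } x_0\le x\le 2.
\end{equation}
\end{lemma}

\begin{proof}
The \emph{piece} of a branch $(U,S)$ consists of $U\cup S$ and the edges meeting $U$, where $U$ is labelled and $S$ is unlabelled but ordered.
Let $a_n$ be the number of pieces with $|U|=n$ arising from 2-connected members of $\G$ with at most $N$ vertices, and let $A(x)=\sum a_nx^n/n!$.

By Lemma~\ref{lem:shrink}, such a piece is determined by $|S|$ and a graph $H$ on $\{1,\dots,n+i\}$, with $i\le k+m$ and $n+i\le N$, in which the last $i$ labels are carried by $S$ and then by $W$.
The vertices of $W$ have degree less than $k+m$, the set $W$ is connected, and $S=N_H(W)$.
So a given graph $H$ contains at most $K(n+i)$ sequences of $i$ vertices that can play the role of $(S,W)$.
There are $(n+i)!/n!$ sequences of $i$ distinct labels, and by symmetry each plays this role in the same number of graphs.
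Therefore
\[
	\frac{a_n}{n!}\le K\sum_{i\le k+m,\ n+i\le N}(n+i)\frac{b_{n+i}}{(n+i)!},
	\qquad\text{and so}\qquad A(x)+xA'(x)\le KB_N''(x)
\]
for $x_0\le x\le2$.

The series $x^3B_N'''(x)$ counts 2-connected graphs with three distinguished vertices.
By Lemma~\ref{lem:cut}, such a graph is determined by $G[X]$, at most $p$ pieces with at most one distinguished vertex each, and a bounded amount of information telling where the pieces are attached and which distinguished vertex is where.
Hence $x^3B_N'''\le K\sum_{q\le p}(A+xA')^q$, and \eqref{eq:ineq} follows.
\end{proof}

\subsection{Graphs with marks}

This subsection is needed only for Theorem~\ref{th:exp}, and $B(x)$ now counts an arbitrary family $\B$ of blocks.
A graph \emph{with $q$ marks} is a graph together with a sequence of $q$ vertices, not necessarily distinct.
It is \emph{lean} if every vertex lies on a path, possibly of length zero, between two marks with different indices.
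Every component of a lean graph is lean and has at least two marks.

In a 2-connected graph, every vertex lies on a path between any two prescribed distinct vertices.
So a connected lean graph with two marks is a possibly empty chain of blocks.
Likewise, a connected lean graph with $q+1\ge3$ marks consists of a connected graph that is lean for the first $q$ marks, called its \emph{core}, and a possibly empty chain of blocks leading from a vertex of the core to the last mark.
If $\Lambda_q$ counts connected lean graphs with $q$ marks and blocks in $\B$, this gives
\begin{equation}\label{eq:lean}
	\Lambda_2(x)=\frac{x}{1-xB''(x)},\qquad \Lambda_{q+1}(x)=\frac{x\Lambda_q'(x)}{1-xB''(x)}.
\end{equation}

We shall evaluate these series at $x=1/4$.
For a family $\mathcal F$ of labelled graphs, possibly with marks, let
\[
	m_t(\mathcal F)=\sum_{G\in\mathcal F}|G|^t\,\frac{4^{-|G|}}{|G|!},
\]
and call $w(\mathcal F)=m_0(\mathcal F)$ its \emph{weight}.
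Weights multiply under labelled products, and an isomorphism class of graphs with $n$ vertices has weight at most $4^{-n}$.
For a family of blocks put $\mu(\B)=\frac14B''(\frac14)$, so that $\mu(\B)\le4m_2(\B)$.
We write $z_+=\max(z,0)$.

\begin{lemma}\label{lem:lean}
Let $\beta\ge2$ and $q,t\ge0$ be integers, and suppose that $\mu(\B)\le1/2$ and $m_\beta(\B)\le K$.
Then the lean graphs with $q$ marks, at most $N$ vertices and blocks in $\B$ satisfy
\[
	m_t=O\big(N^{(q+t-\beta)_+}\big).
\]
Those with at least two components satisfy the same bound with $q-1$ in place of $q$.
The implied constants depend only on $q$, $t$, $\beta$ and $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:lean}, the $t$-th derivative of $\Lambda_q$ is a polynomial in $x$, $(1-xB'')^{-1}$ and $B'',\dots,B^{(q+t)}$.
This proves the bound for connected graphs when $q+t\le\beta$.
Increasing $t$ by one costs a factor at most $N$, and increasing $q$ by one costs a factor at most $2N$, by the decomposition into a core and a chain.

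For disconnected graphs, sum over the partitions of the marks, and charge the factor $|G|^t$ to a largest component.
The exponent becomes $\sum_i(q_i+t_i-\beta)_+$, where $\sum q_i=q$, $\sum t_i=t$, all $q_i\ge2$, and there are at least two terms.
This is at most $(q-1+t-\beta)_+$.
\end{proof}

\section{Proof of Theorem~\ref{th:sub}}\label{sec:proof1}

By Lemma~\ref{lem:blocks} we have $x_0\le\tau\le1$ and $B_N''(\tau)\le B''(\tau)\le1/x_0$.
Inequality \eqref{eq:ineq} says that the derivative of $(B_N'')^{1-p}$ is at least $-Kp$ on $[x_0,2]$.
Thus for $0<\delta\le1$ and every $N$,
\begin{equation}\label{eq:integrate}
	B_N''(\tau+\delta)^{1-p}\ge x_0^{p-1}-Kp\,\delta .
\end{equation}
Choose $\delta$ so that the right-hand side is positive.
Letting $N\to\infty$ gives $B''(\tau+\delta)<\infty$, and so $\rho_b\ge\tau+\delta$.
The class is subcritical, and the estimates follow from Lemma~\ref{lem:blocks}. \qed

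\section{Arbitrary hereditary classes}\label{sec:proof2}

\paragraph{Proof of Theorem~\ref{th:exp}, item 1.}

The lower bound is part of Lemma~\ref{lem:blocks}.
Let $G_N(x)=\sum_{n\le N}g_nx^n/n!$ with $g_0=1$, and let $\chi_N=\sum_{i\le 2k+2}G_N^{(i)}$.
The derivative $G_N^{(i)}$ counts graphs with $i$ ordered unlabelled vertices, which we call roots.

A graph $G$ of tree-width at most $k$ with $2k+3$ roots has a set $X$ of at most $k+1$ vertices such that each component of $G-X$ contains at most half of the roots, that is, at most $k+1$.
While there are four or more groups of components, merge the two with the fewest roots.
We obtain three possibly empty sets $U_1,U_2,U_3$ with at most $k+1$ roots each.
The graphs $G[U_i\cup X]$ belong to $\G$, and each has at most $2k+2$ roots once all vertices of $X$ are made roots.
Together with the labels in $X$ and a bounded amount of information, they determine $G$.
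Hence $G_N^{(2k+3)}\le K\chi_N^3$, and so $\chi_N'\le K\chi_N^3$, on $[0,2]$.

If $G^{(2k+2)}(\rho)$ were finite, integrating as in \eqref{eq:integrate} would show that $G(x)$ converges beyond $\rho$.
Therefore $\sum n^{2k+2}g_n\rho^n/n!=\infty$, and $\alpha(\G)\le2k+3$. \qed

\medskip

We turn to item 2.
A family of blocks is \emph{closed} if it contains $K_2$ and all 2-connected subgraphs of its members.
The graphs with blocks in a closed family form a monotone block-stable class, with the same bound on the tree-width.
The main step is to find a light closed family to which much weight can be added using only large graphs.

\begin{lemma}\label{lem:main}
For arbitrarily large integers $\beta$ there are an integer $k$ and a closed family $\B$, with $\mu(\B)\le1/2$ and $m_\beta(\B)<\infty$, such that the following holds.
For every $n_0$ there is a finite family $\R$, disjoint from $\B$, of 2-connected graphs with at least $n_0$ vertices, such that $w(\R)\ge1$ and $\B\cup\R$ is closed and has tree-width at most $k$.
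\end{lemma}

\noindent
We call $\R$ a \emph{reservoir}.
The idea is to join several graphs of size about $N$ by paths, and to iterate.
The choice of the ends of the paths gains a power of $N$.
This pays for the small weight of the graphs being joined, and the gain disappears when the paths are deleted.

Let $\eps=1/20$ and let $L$ be a large multiple of $4$. Put
\[
	r=L-1,\qquad \beta=L/4,\qquad \eta=\frac{\eps}{3L},\qquad N_j=(L+1)^j,\qquad d_j=\lfloor\sqrt j\rfloor .
\]
Since $((L-3)/(L+1))^r\to e^{-4}$ as $L\to\infty$, we may assume that
\begin{equation}\label{eq:L}
	(L-3)^{r}\ge(L+1)^{r-\eps/3}.
\end{equation}
In the proof of Lemma~\ref{lem:main}, constants depend only on $L$.
The construction starts at a level $j_0$ that is large in terms of $L$.

\paragraph{The initial blocks.}

Let $t$ be large.
Take the 2-connected graphs of maximum degree at most three and subdivide each edge with $t$ vertices.
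Together with $K_2$, the resulting graphs form a closed family.
If the original graph has $v$ vertices and $f$ edges, then $v\le f\le3v/2$, and the subdivision has between $tv$ and $2tv$ vertices.
There are at most $(2v)^f$ labelled graphs with these parameters, so their subdivisions have weight at most
\[
	(2v)^f\,4^{-v-tf}/v!\le\big(2v^{1/3}4^{-t}\big)^f .
\]
Call a subdivision \emph{small} if $v\le64^{t-1}$.
Then $2v^{1/3}4^{-t}\le1/2$, and summing over $f\ge v$ and over $v$ shows that the small subdivisions satisfy $m_L=O(t^L4^{-t})$.

On the other hand, for large even $v$ there are at least $K^{-v}v^{3v/2}$ labelled 2-connected cubic graphs, as one sees by adding a perfect matching to a Hamilton cycle.
Their subdivisions have weight at least $(v/(K64^t))^{v/2}$, which is at least $1$ for some $v_1$ with $64^t\le v_1\le K64^t$.
Let $j_0$ be the least integer such that $N_{j_0}\ge2tv_1$, and write $N=N_{j_0}$.
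The subdivisions with $64^{t-1}<v\le v_1$ have between $N/K$ and $N$ vertices.
Add their isomorphism classes to the small subdivisions, in order of increasing number of edges, until the added weight first reaches $N^{-\beta-\eta}$.
Each class has weight at most $4^{-N/K}$, so the added weight is at most $2N^{-\beta-\eta}$.

Let $\A$ be the resulting family.
Then $\A\cup\{K_2\}$ is closed, and $m_\beta(\A)\to0$ and $j_0\to\infty$ as $t\to\infty$.

\paragraph{Cells.}

An \emph{$(\ell,d)$-thread} from $u$ to $v$ consists of a copy of $K_{2,d}$, whose side of size two is formed by the \emph{hubs}, an edge from $u$ to the first hub, and a path with $\ell$ inner vertices from the second hub to $v$.
The length $\ell$ adjusts the weight, and the degree of the hubs makes the thread easy to find.
To \emph{join} disjoint graphs $H_1,\dots,H_L$ with $r$ marks each, assign the marks of $H_a$ in order to the indices $b\ne a$.
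Then, for all $a<b$, add a thread from the mark of $H_a$ assigned to $b$ to the mark of $H_b$ assigned to $a$.

A \emph{cell} is a graph with $r$ marks and two sets of vertices $P$ and $Q$, defined recursively.
A cell of level $j_0$ is a member of $\A$ with arbitrary marks, where $P$ and $Q$ are both the whole vertex set.
A cell of level $j+1$ is obtained by joining cells $H_1,\dots,H_L$ of level $j$ with $(\ell_j,d_j)$-threads, where $\ell_j$ will be chosen below.
Its $a$-th mark is any vertex of $P(H_a)$, for $1\le a\le r$, and
\[
	P=Q(H_1)\cup Q(H_2),\qquad Q=Q(H_3)\cup\dots\cup Q(H_L).
\]

Whatever the lengths $\ell_j$, cells have tree-width at most $k=\max(N_{j_0},L(L+1))$.
In fact, given at most one vertex of $P$ and at most one of $Q$, there is a tree-decomposition of width at most $k$ with a bag containing these vertices and all the marks.
This is trivial at level $j_0$.
For the induction step, select in each $H_a$ its own marks, the new mark in $P(H_a)$ if $a\le r$, and the given vertex in $Q(H_a)$ if there is one; there cannot be two.
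Take a decomposition of $H_a$ with the selected vertices in one bag, and link these $L$ bags to a new bag made of all the selected vertices.
The threads are series-parallel and can be attached to the new bag.

A vertex of a cell of level $j_0$ belongs to the set $P$ of at most one cell of higher level containing it.
So it is an end of at most $r+2$ threads, and all vertices other than hubs have degree at most $L+4\le d_{j_0}$.
Moreover, $d_i=d_j$ implies $i\ge j-2\sqrt j-1$. Hence
\begin{equation}\label{eq:hubs}
	\text{a cell of level $j+1$ has at most $L^{O(\sqrt j)}=N_j^{o(1)}$ vertices of degree greater than $d_j$.}
\end{equation}

Let $\B_*$ consist of $K_2$ and the graphs $K_{2,d}$ with $d\ge2$.
Then $m_\beta(\B_*)<\infty$ and
\[
	\mu(\B_*)\le\frac14+\sum_{d\ge2}\frac{(d+2)(d+1)}{2\cdot d!\,4^{d+1}}<\frac13 .
\]
Let $\B_j$ consist of $\B_*$ and the 2-connected subgraphs of cells of level at most $j$.
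Let $\M_j$ be the family of connected lean graphs with $r$ marks that embed as subgraphs in a cell of level $j$, with marks sent to the corresponding marks.
A member of $\M_j$ is \emph{good} if, in \emph{every} such embedding, it contains at least $(L-3)^{j-1}$ vertices of $P$ and at least $(L-3)^j$ vertices of $Q$.
Otherwise it is \emph{bad}.

\paragraph{Proof of Lemma~\ref{lem:main}.}

We choose the lengths so that for all $j\ge j_0$ the cells of level $j$ have at most $N_j$ vertices, and
\begin{align}
	m_\beta(\B_j\setminus\B_*)&\le \frac1{48}+\sum_{j_0\le i<j}N_i^{-\eta/2},\label{eq:H1}\\
	w(\M_j)&\ge N_j^{r-\beta-\eps},\label{eq:H2}\\
	w(\text{bad members of }\M_j)&\le N_j^{r-\beta-3\eps}.\label{eq:H3}
\end{align}
As $j_0$ is large, the right-hand side of \eqref{eq:H1} is at most $1/24$.
Thus $\mu(\B_j)\le1/2$, and Lemma~\ref{lem:lean} applies to $\B_j$ with constants independent of $j$.

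At level $j_0$, \eqref{eq:H1} is clear.
Marking the members of $\A$ that are not small at distinct vertices gives $w(\M_{j_0})\ge N_{j_0}^{r-\beta-\eta}/K$, which implies \eqref{eq:H2}.
A bad graph has fewer than $(L-3)^{j_0}=o(N_{j_0})$ vertices, so its blocks are edges or small subdivisions.
By Lemma~\ref{lem:lean} with $L$ in place of $\beta$, such graphs have bounded weight, and \eqref{eq:H3} follows.

Now assume the claims at level $j$, and write $N=N_j$ and $M=w(\M_j)$.
Let $\ell_j$ be the least integer such that, with $\sigma=2^{-\ell_j}$,
\[
	y:=\sigma^rM\le N^{-1/4-\eta}.
\]
Then $y\ge N^{-1/4-\eta}/K$.
By \eqref{eq:H2} and Lemma~\ref{lem:lean} we have $1\le\ell_j\le K\log N$, so the new cells have at most $LN+K\log N\le N_{j+1}$ vertices.
Since $\beta-1/4=r/4$, \eqref{eq:H2} also gives $\sigma^r\le N^{-3r/4+\eps}$, and therefore
\begin{equation}\label{eq:sigma}
	\sigma^q\le N^{-3q/4+\eps}\qquad(0\le q\le r).
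\end{equation}

\textit{Decomposition into parts.}
Let $G$ be a member of $\M_{j+1}$ or of $\B_{j+1}\setminus\B_j$, embedded in a cell of level $j+1$.
In the second case $G$ lies neither in one $H_a$ nor in one $K_{2,d_j}$.
In both cases, if $G$ contains an inner vertex of one of the new threads, then it meets this thread in an $(\ell_j,d)$-thread with $1\le d\le d_j$, and we say that the thread is \emph{used}.
The possible interiors of a used thread have weight
\[
	\sum_{1\le d\le d_j}4^{-\ell_j-2-d}/d!\le\sigma^2,
\]
and we charge a factor $\sigma$ to each of its ends.

The \emph{part} $G_a=G\cap H_a$ is marked at the ends of the used threads, say $q$ of them.
If $G\in\M_{j+1}$ and $a\le r$, it also has an \emph{extra} mark, namely the $a$-th mark of $G$.
Every vertex of $G_a$ lies on a path of $G$ between two marks, or on a cycle through a used thread.
Restricting this path or cycle to $H_a$ shows that $G_a$ is lean.
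In particular $G_a$ is empty if $q=0$.
We call $G_a$ \emph{complete} if $q=r$ and $G_a$ is connected, and \emph{partial} if it is neither empty nor complete.
A complete part, or its core if it has an extra mark, belongs to $\M_j$.

The table bounds the weight of the possible parts with a given set of used threads, including the factor $\sigma^q$.
In the last column each part is counted with a factor $|G_a|^\beta$.
\[
\begin{array}{l|ccc}
 & \text{no extra mark} & \text{extra mark} & \text{no extra mark, factor }|G_a|^\beta\\ \hline
\text{complete} & y & 2Ny & N^\beta y\\
\text{partial} & KN^{-1/2+\eps} & KN\cdot N^{-1/2+\eps} & KN^{\min(q,L-2)/4+\eps}
\end{array}
\]
The first row follows from the definition of $y$ and the decomposition into a core and a chain.
The second row follows from \eqref{eq:sigma} and Lemma~\ref{lem:lean}, because for $1\le q\le L-2$,
\[
	-3q/4+(q-\beta)_+=\max\big(-3q/4,\,(q-L)/4\big)\le-1/2,
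\]
and a disconnected part with $q=r$ obeys the bounds for $q=L-2$.
There are boundedly many choices for the set of used threads, so upper bounds for $G$ are obtained by multiplying entries of the table.

\textit{The new blocks.}
Let $G\in\B_{j+1}\setminus\B_j$ and let $G_a$ be a largest part, with $q$ used threads.
Then $|G|\le K|G_a|\log N$.
We count $G$ with a factor $|G_a|^\beta$ and distinguish three cases.
\begin{itemize}
\item If $G_a$ is complete, then no part is empty. The total is at most $KN^\beta y\,N^{-(L-1)/4}\le KN^{-\eta}$.
\item If $G_a$ is partial and another part is complete, then again no part is empty. The total is at most $KN^{(L-2)/4+\eps}N^{-(L-1)/4}=KN^{-1/4+\eps}$.
\item If no part is complete, then at least $q\ge1$ other parts are partial. The total is at most $KN^{q/4+\eps}N^{-q(1/2-\eps)}\le KN^{-1/4+2\eps}$.
\end{itemize}
Hence $m_\beta(\B_{j+1}\setminus\B_j)\le K(\log N)^\beta N^{-\eta}\le N^{-\eta/2}$, which is \eqref{eq:H1} at level $j+1$.

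\textit{The bad graphs.}
Let $G\in\M_{j+1}$ be bad, and take an embedding showing this.
Only $G_L$ can be empty.
If it is, then all other parts are partial, and the weight is at most $KN^{r(1/2+\eps)}\le KN^{r-\beta-4\eps}$.
If no part is empty and some part is partial, the weight is at most
\[
	KN^rN^{-(L-1)/4}N^{-1/2+\eps}=KN^{r-\beta-4\eps}.
\]
Suppose that all parts are complete, so that they give $L$ members of $\M_j$.
If at most one of these were bad, then $G$ would contain at least $(L-3)^j$ vertices of $P$ and at least $(L-3)^{j+1}$ vertices of $Q$.
So at least two are bad.
By \eqref{eq:H2} and \eqref{eq:H3}, the bad graphs carry a proportion at most $N^{-2\eps}$ of the weight of $\M_j$.
The weight in this case is thus at most $KN^ry^LN^{-4\eps}\le KN^{r-\beta-4\eps}$.
Together, the three bounds give \eqref{eq:H3} at level $j+1$.

\textit{The lower bound.}
The good members of $\M_j$ have weight at least $M/2$.
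Join $L$ of them with $(\ell,d_j)$-threads, for some $\ell\ge1$.
The result is 2-connected, because after deleting a vertex from a lean graph every remaining vertex can still reach a mark.
The $L$ marked graphs can be recovered from their join once the hubs of the new threads are listed, and by \eqref{eq:hubs} there are $N^{o(1)}$ possible lists.
The interior of a thread has weight $4^{-\ell-2-d_j}/d_j!=4^{-\ell}N^{-o(1)}$.
So the graphs obtained have weight at least
\begin{equation}\label{eq:joins}
	\big(2^{-\ell r}M\big)^LN^{-o(1)}.
\end{equation}
For $\ell=\ell_j$, each of them can be marked so as to belong to $\M_{j+1}$ in at least $(L-3)^{(j-1)r}$ ways.
Using \eqref{eq:L} we get
\[
	w(\M_{j+1})\ge y^LN^{r-\eps/3-o(1)}\ge N^{r-\beta-2\eps/3-o(1)},
\]
which gives \eqref{eq:H2} at level $j+1$ and completes the induction.

\textit{The reservoirs.}
The family $\B=\bigcup_j\B_j$ is closed, and \eqref{eq:H1} gives $\mu(\B)\le1/2$ and $m_\beta(\B)<\infty$.
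Join cells of level $j$ with the much shorter $(d_j,d_j)$-threads, and let $\R$ consist of the 2-connected subgraphs of these joins that are not in $\B$.
Then $\R$ is finite, and $\B\cup\R$ is closed and has tree-width at most $k$.
Every member of $\R$ uses a new thread, so it has at least $d_j$ vertices.
Finally, \eqref{eq:H2} and \eqref{eq:joins} with $\ell=d_j$ give $w(\R)\ge N_j^{L(r-\beta-\eps)-o(1)}-w(\B)$, which tends to infinity with $j$. \qed

\paragraph{Proof of Theorem~\ref{th:exp}, item 2.}

Apply Lemma~\ref{lem:main} with $\beta\ge\max(A,3)$.
We enlarge $\B$ in stages $i=1,2,\dots$.
At each stage we take a reservoir whose graphs are larger than all those added before.
We add its isomorphism classes one at a time, ordered by number of vertices and then by number of edges, until a stopping rule applies.
The family stays closed and of tree-width at most $k$.
Let $\G$ be the class whose blocks form the final family.

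\textit{The case $\alpha\ge3$.}
At stage $i$ take $n_0\ge2^{i^2}$, and so large that $n^{\alpha-1}4^{-n}\le2^{-i-5}$ for $n\ge n_0$.
Stop when the graphs added in this stage first satisfy $m_{\alpha-1}\ge2^{-i-5}$; they then satisfy $m_{\alpha-1}\le2^{-i-4}$.
The final family has $\mu\le3/4$ and $m_{\alpha-1}<\infty$.
For every $\delta>0$ it has
\[
	m_{\alpha-1+\delta}\ge\sum_i2^{\delta i^2-i-5}=\infty.
\]
So $\rho_b=1/4$.
By Lemma~\ref{lem:blocks} we have $\tau=\rho_b$ and $\alpha(\G)=\alpha$.

\textit{The case $5/2<\alpha<3$.}
Let $\kappa=1/(\alpha-2)\in(1,2)$, and define $a>0$ by $a/(1+a)=\kappa-1$.
At any moment of the process put
\[
	\Delta=1-\mu(\text{current family}),\qquad V=1+\sum|G|\,\mu(G),
\]
where the sum is over the isomorphism classes added so far.
Suppose that a stage starts with values satisfying $\Delta_0\ge V_0^{-a}/2$, as the first one does.
We stop as soon as $\Delta\le\min(\Delta_0/2,V^{-a})$, which must happen since $\mu(\R)\ge1$.
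Until then $\Delta\ge V^{-a}/4$.

Let $n\ge n_0$ be the size of the last graph added in the stage.
At that moment $n_0\Delta_0/2\le V\le V_0+2n$.
If $n_0$ is large, then $V^{-a}\le\Delta_0/2$, so before the last step $\Delta$ was greater than the final value of $V^{-a}$.
The last step decreases $\Delta$ by at most $n^24^{1-n}\le(V_0+2n)^{-a}/2$.
Thus every stage ends with
\begin{equation}\label{eq:stage}
	V^{-a}/2\le\Delta\le V^{-a},
\end{equation}
and $\Delta\ge V^{-a}/4$ at all times.
Since each stage at least halves $\Delta$, we have $\Delta\to0$ and $V\to\infty$.
The final family has $\mu=1$ and $m_3=\infty$, so again $\tau=\rho_b=1/4$.

Let $\mu_n$ be the contribution to $\mu=1$ of the blocks with $n$ vertices, and define $\lambda(u)$ by $\E e^{-\lambda(u)T}=1-u$.
The equation for $C^\bullet$ in Lemma~\ref{lem:blocks} gives, for $0<u\le1/2$,
\[
	\lambda(u)=\int_{\tau(1-u)}^{\tau}\frac{1-zB''(z)}{z}\,dz
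	=\int_0^u\sum_n\mu_n\frac{1-(1-v)^{n-1}}{1-v}\,dv
	=\Theta\Big(u\sum_n\mu_n\min(1,nu)\Big).
\]
Consider the moment when exactly the added graphs with at most $1/u$ vertices are present.
Taking $K_2$ into account, the last sum is at least $uV/2+\Delta\ge(uV+V^{-a})/4\ge u^{\kappa-1}/4$.
Hence $\lambda(u)\ge u^\kappa/K$ for all $u\le1/2$.

In the other direction, $m_3(\B)<\infty$ implies that at any moment the sum is at most $KuV+\Delta$.
Let $u_i=V^{-1-a}$, with $V$ taken at the end of stage $i$.
Then $u_i\to0$, and \eqref{eq:stage} gives $\lambda(u_i)\le Ku_i^\kappa$.

For $0<p<1$, Fubini's theorem gives
\[
	\Gamma(1-p)\,\E T^p=p\int_0^\infty\big(1-\E e^{-sT}\big)s^{-p-1}\,ds=\int_0^1\lambda(u)^{-p}\,du .
\]
This is finite for $p<1/\kappa$.
It is infinite for $p\ge1/\kappa$, because $\lambda$ is increasing and so the integral over $[0,u_i]$ is at least $u_i^{1-\kappa p}/K$, which does not tend to zero.
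By Lemma~\ref{lem:blocks}, $\alpha(\G)=2+1/\kappa=\alpha$.

In both cases $\tau=\rho_b$, so $\G$ is not subcritical.
The remaining exponent $5/2$ is attained by forests, and Theorem~\ref{th:exp} is proved. \qed

\section{Concluding remarks}

The number $\delta$ in \eqref{eq:integrate} depends only on $k$, and on $h$ in case (a).
So the classes in Theorem~\ref{th:sub} are uniformly subcritical.
The method does not give the values of $g$ and $\gamma$, for which decompositions such as those in \cite{CNR22,CDNR23} remain the natural tool.

Theorem~\ref{th:exp} determines the exponents of the classes constructed, but not an asymptotic formula for $g_n$.
We do not know whether every $\alpha>5/2$ can be obtained with $g_n\sim g\cdot n^{-\alpha}\gamma^nn!$.
The tree-width in our construction is also very large.
It remains open to find the least $k$ for which a hereditary block-stable class of tree-width at most $k$ can fail to be subcritical, and to decide whether a non-subcritical example of bounded tree-width can be planar.

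\end{document}
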